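# A short proof of the minimiser expansion for the Laplace transform of a sum of dependent lognormals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Laplace transform of a sum of $n$ dependent lognormals is proportional to $\int\exp\{-h_\theta(\mathbf x)\}\,\mathrm d\mathbf x$ for a convex function $h_\theta$. Laub, Asmussen, Jensen and Rojas-Nandayapa expanded its minimiser $\mathbf x^*$ in iterated logarithms of $\theta$, with coefficients given by a sequence of quadratic programmes. We prove their theorem by a short induction on $n$. Once the coordinates determined at first order are eliminated, the rest satisfy an equation of the original form with $\log\theta$ in place of $\theta$. The argument also shows that one more iterated logarithm than originally stated is needed precisely when the covariance matrix is that of a random walk.

## 1. Introduction

Sums of dependent lognormals describe portfolio values in finance and interference power in wireless communications. Such a sum is $S_n=\mathrm e^{X_1}+\dots+\mathrm e^{X_n}$, where $(X_1,\dots,X_n)\sim\mathrm N(\boldsymbol\mu,\boldsymbol\Sigma)$ and $\boldsymbol\Sigma$ is positive definite. With $\mathbf D=\boldsymbol\Sigma^{-1}$, its Laplace transform at $\theta>0$ is

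$$
\mathcal L(\theta)=\frac1{\sqrt{(2\pi)^n\det\boldsymbol\Sigma}}\int_{\mathbb R^n}\mathrm e^{-h_\theta(\mathbf x)}\,\mathrm d\mathbf x,
\qquad
h_\theta(\mathbf x)=\theta\sum_{i=1}^n\mathrm e^{\mu_i+x_i}+\frac12\mathbf x^\top\mathbf D\mathbf x .
$$

Large values of $\theta$ correspond to the left tail of $S_n$. Gao et al. [4] described this tail for $n=2$. Gulisashvili and Tankov [5] treated general $n$ under a nondegeneracy condition on a quadratic programme. For the transform itself, Asmussen et al. [1] applied Laplace's method when $n=1$, where the minimiser $\mathbf x^*$ of $h_\theta$ is given by the Lambert W function.

Laub et al. [7] extended that method to every $n$ and $\boldsymbol\Sigma$. Their main theorem expands $\mathbf x^*$ up to $\mathrm o(1)$ as $\theta\to\infty$. Their proof, the only one we know of, first builds a candidate expansion from nested quadratic programmes. It derives optimality conditions for each programme and shows by contradiction that the recursion makes progress. The candidate is then inserted into $\nabla h_\theta=\mathbf 0$, which leaves a coupled nonlinear system for the remainders.

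We start from the solution itself and find only the leading behaviour of each $\theta\mathrm e^{\mu_i+x_i^*}$. This takes one limit and one block elimination, and the whole expansion then follows by taking logarithms and solving a linear system. There is no candidate to construct and no system of remainders to analyse. The argument for progress reduces to the fact that $\boldsymbol\Sigma\mathbf p\ge\mathbf 1$ forces $\mathbf p\ne\mathbf 0$.

Several ingredients are familiar. The conditions (3) below appear in [5] and, in equivalent form, in the first step of the algorithm of [7]. Their uniqueness proof is standard for linear complementarity problems [3]. Related limits for exponential penalties in linear programming were studied by Cominetti and San Martín [2]. Conditioning on the active coordinates of a quadratic programme is usual in Gaussian tail asymptotics; see Hashorva and Hüsler [6] and also [5]. What we add is the observation that this elimination reproduces the equation for the minimiser on the next logarithmic scale.

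Section 2 contains the induction and Section 3 deduces the theorem. The check that the coefficients agree with the algorithm of [7] is in the appendix. Section 4 recovers the asymptotic exactness of the Laplace approximation. No result from the cited works is assumed.

## 2. Reducing the dimension

**Remark 2.1** (*Notation*). Logarithms of vectors and inequalities between vectors are taken elementwise, and $\mathbf 1$ is a vector of ones of the appropriate length. Index sets used as subscripts select subvectors and submatrices. We write $\log_1\theta=\log\theta$ and $\log_{j+1}\theta=\log\log_j\theta$, and all limits are as $\theta\to\infty$. A finite sum $\sum_jb_j\log_j\theta+\mathcal O(1)$ is bounded if all $b_j$ vanish, and is otherwise asymptotic to its first nonzero term. We refer to this as *comparing coefficients*. ⋄

The function $h_\theta$ is strictly convex and coercive, so it has a unique minimiser $\mathbf x^*$. Put $\lambda_i=\theta\mathrm e^{\mu_i+x_i^*}$. This definition and the equation $\nabla h_\theta(\mathbf x^*)=\mathbf 0$ read

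$$
\mathbf x^*=-\mathbf 1\log\theta-\boldsymbol\mu+\log\boldsymbol\lambda,
\qquad
\mathbf D\mathbf x^*=-\boldsymbol\lambda. \tag{1}
$$

Eliminating $\mathbf x^*$, and absorbing $\boldsymbol\mu$ into an error term, gives

$$
\boldsymbol\Sigma\boldsymbol\lambda+\log\boldsymbol\lambda=\mathbf 1\log\theta+\mathcal O(1). \tag{2}
$$

In the next two propositions, $\boldsymbol\Sigma$ is any positive definite matrix of order $n$, and $\boldsymbol\lambda=\boldsymbol\lambda(\theta)\in(0,\infty)^n$ is any function, defined for large $\theta$, which satisfies (2). We abbreviate $t=\log\theta$.

**Proposition 2.1.** *We have $\boldsymbol\lambda/t\to\mathbf p$ and $(\log\boldsymbol\lambda)/t\to-\mathbf q$, where $(\mathbf p,\mathbf q)$ is the unique solution of*

$$
\mathbf p\ge\mathbf 0,\qquad \mathbf q=\boldsymbol\Sigma\mathbf p-\mathbf 1\ge\mathbf 0,\qquad \mathbf p^\top\mathbf q=0. \tag{3}
$$

*Proof.* Multiply (2) by $\boldsymbol\lambda^\top$ and use $u\log u\ge-1$. This gives $\boldsymbol\lambda^\top\boldsymbol\Sigma\boldsymbol\lambda\le n+\mathcal O(t)\|\boldsymbol\lambda\|$, so $\boldsymbol\lambda/t$ is bounded.

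Suppose that $\boldsymbol\lambda/t\to\mathbf p$ along some sequence $\theta\to\infty$. Then $\mathbf p\ge\mathbf 0$, and by (2) we have $(\log\boldsymbol\lambda)/t\to-\mathbf q$ along this sequence, where $\mathbf q=\boldsymbol\Sigma\mathbf p-\mathbf 1$. Since $\lambda_i=\mathcal O(t)$, we have $q_i\ge0$. If $p_i>0$, then $\log\lambda_i=\log t+\mathcal O(1)$ along the sequence, so $q_i=0$. Thus (3) holds.

Any two solutions of (3) satisfy

$$
(\mathbf p-\mathbf p')^\top\boldsymbol\Sigma(\mathbf p-\mathbf p')=-\mathbf p^\top\mathbf q'-\mathbf q^\top\mathbf p'\le0,
$$

and hence coincide. So the bounded function $\boldsymbol\lambda/t$ has a single limit point, and both limits follow. □

**Proposition 2.2.** *Each index $i$ has a level $\ell_i\in\{1,\dots,n\}$ and a constant $\alpha_i>0$ such that either*

$$
(+)\quad\lambda_i\sim\alpha_i\log_{\ell_i}\theta
\qquad\text{or}\qquad
(-)\quad\log\lambda_i\sim-\alpha_i\log_{\ell_i}\theta .
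$$

*Proof.* We use induction on $n$. By (3), the sets

$$
P=\{i:p_i>0\},\qquad N=\{i:q_i>0\},\qquad Z=\{i:p_i=q_i=0\}
$$

partition the indices, and $P\ne\emptyset$ because $\boldsymbol\Sigma\mathbf p\ge\mathbf 1$. Proposition 2.1 gives $(+)$ on $P$ and $(-)$ on $N$, both at level 1. This finishes the proof if $Z=\emptyset$, and in particular if $n=1$.

Otherwise, since $\log\boldsymbol\lambda_P=\mathbf 1\log t+\mathcal O(1)$ and $\boldsymbol\lambda_N\to\mathbf 0$, the rows $P$ and $Z$ of (2) become

$$
\begin{aligned}
\boldsymbol\Sigma_{P,P}\boldsymbol\lambda_P+\boldsymbol\Sigma_{P,Z}\boldsymbol\lambda_Z&=(t-\log t)\mathbf 1+\mathcal O(1),\\
\boldsymbol\Sigma_{Z,P}\boldsymbol\lambda_P+\boldsymbol\Sigma_{Z,Z}\boldsymbol\lambda_Z+\log\boldsymbol\lambda_Z&=t\,\mathbf 1+\mathcal O(1).
\end{aligned}
$$

Let $\mathbf R=\boldsymbol\Sigma_{Z,P}\boldsymbol\Sigma_{P,P}^{-1}$. From (3) we have $\boldsymbol\Sigma_{P,P}\mathbf p_P=\mathbf 1$ and $\boldsymbol\Sigma_{Z,P}\mathbf p_P=\mathbf 1$, so $\mathbf R\mathbf 1=\mathbf 1$. Subtracting $\mathbf R$ times the first line from the second therefore cancels both $\boldsymbol\lambda_P$ and $t\mathbf 1$, and leaves

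$$
\boldsymbol\Sigma'\boldsymbol\lambda_Z+\log\boldsymbol\lambda_Z=\mathbf 1\log t+\mathcal O(1),
\qquad
\boldsymbol\Sigma'=\boldsymbol\Sigma_{Z,Z}-\mathbf R\boldsymbol\Sigma_{P,Z}. \tag{4}
$$

The matrix $\boldsymbol\Sigma'$ is positive definite, being a Schur complement in a principal submatrix of $\boldsymbol\Sigma$. So (4) is equation (2) in dimension $|Z|\le n-1$, with $t$ in the role of $\theta$. The induction hypothesis applies to it, and $\log_\ell t=\log_{\ell+1}\theta$ gives the claim on $Z$. □

## 3. Asymptotic expansion of the minimiser $\mathbf x^*$

The simplest case is the one where the row sums $\mathbf a=\mathbf D\mathbf 1$ are all positive. Then $(\mathbf p,\mathbf q)=(\mathbf a,\mathbf 0)$ solves (3), and (1) gives

$$
x_i^*=-\log\theta+\log_2\theta-\mu_i+\log a_i+\mathrm o(1).
$$

The general result below is the theorem of [7, Section 3] with one correction. Where we have $n+1$, the arXiv text of [7] has $n$, which the last display shows to be too small already for $n=1$. Corollary 3.1 proves the bound $n$ in every case in which it is true.

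**Theorem 3.1.** *There are $\boldsymbol\beta\in\mathbb R^{n\times(n+1)}$ and $\mathbf c\in\mathbb R^n$ such that*

$$
x_i^*=\sum_{j=1}^{n+1}\beta_{i,j}\log_j\theta-\mu_i+c_i+\mathrm o(1),\qquad 1\le i\le n. \tag{5}
$$

*Moreover, $\{1,\dots,n\}$ has a partition into sets $\mathcal F_+$ and $\mathcal F_-$, abbreviated to $+$ and $-$ in subscripts, with the following properties.*

*(a) If $i\in\mathcal F_+$, then for some $1<k_i\le n+1$,*

$$
x_i^*=-\log\theta+\log_{k_i}\theta-\mu_i+c_i+\mathrm o(1).
$$

*(b) On a subset $\mathcal F_-(1)$ of $\mathcal F_-$ we have $\beta_{i,1}<-1$. For every other $i\in\mathcal F_-$ there is $1<k_i\le n$ with*

$$
\beta_{i,1}=-1,\qquad\beta_{i,2}=\dots=\beta_{i,k_i-1}=0,\qquad\beta_{i,k_i}<0.
$$

*(c) We have $\mathbf x_-^*=\mathbf C\mathbf x_+^*+\mathrm o(1)$, where $\mathbf C=-\mathbf D_{-,-}^{-1}\mathbf D_{-,+}$.*

*(d) Algorithm 3.1 is well defined, stops after at most $n+1$ passes, and returns these sets and constants.*

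The algorithm is that of [7]. We merge its first two steps by setting $\delta_1=1$ and $\delta_k=0$ for $k\ge2$.

**Algorithm 3.1.** Start from $\mathcal F_0(0)=\{1,\dots,n\}$ and $\mathcal F_+(0)=\mathcal F_*(0)=\mathcal F_-(0)=\emptyset$.

1. In pass $k=1,2,\dots$, take as column $k$ of $\boldsymbol\beta$ the minimiser of $\mathbf w^\top\mathbf D\mathbf w$ subject to
$$
\begin{aligned}
w_i&=0\ \text{ on }\mathcal F_+(k-1), & w_i&=1\ \text{ on }\mathcal F_*(k-1),\\
w_i&\le-\delta_k\ \text{ on }\mathcal F_0(k-1),\quad & (\mathbf D\mathbf w)_i&=0\ \text{ on }\mathcal F_-(k-1).
\end{aligned}
$$

2. Complete the pass by setting
$$
\begin{aligned}
\mathcal F_+(k)&=\mathcal F_+(k-1)\cup\mathcal F_*(k-1),\\
\mathcal F_*(k)&=\{i\in\mathcal F_0(k-1):\beta_{i,k}=-\delta_k,\ (\mathbf D\boldsymbol\beta)_{i,k}<0\},\\
\mathcal F_0(k)&=\{i\in\mathcal F_0(k-1):\beta_{i,k}=-\delta_k,\ (\mathbf D\boldsymbol\beta)_{i,k}=0\},\\
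\mathcal F_-(k)&=\mathcal F_-(k-1)\cup\{i\in\mathcal F_0(k-1):\beta_{i,k}<-\delta_k\}.
\end{aligned}
$$
Stop after the first pass with $\mathcal F_0(k-1)=\emptyset$. Any later columns of $\boldsymbol\beta$ are zero.

3. Return $\mathcal F_\pm=\mathcal F_\pm(k)$. For $i\in\mathcal F_+$, define $c_i$ so that $-\mathrm e^{c_i}$ is the first negative entry in row $i$ of $\mathbf D\boldsymbol\beta$. Put $\mathbf c_-=\mathbf C(\mathbf c_+-\boldsymbol\mu_+)+\boldsymbol\mu_-$, and read the $k_i$ from the rows of $\boldsymbol\beta$.

*Proof of Theorem 3.1.* Let $\mathcal F_+$ and $\mathcal F_-$ be the sets of indices of types $(+)$ and $(-)$ in Proposition 2.2.

For $i\in\mathcal F_+$ we have $\log\lambda_i=\log_{\ell_i+1}\theta+\log\alpha_i+\mathrm o(1)$. By the first equation in (1), this is (a), with $k_i=\ell_i+1$ and $c_i=\log\alpha_i$.

The second equation in (1) gives

$$
\mathbf D_{-,-}\mathbf x_-^*+\mathbf D_{-,+}\mathbf x_+^*=-\boldsymbol\lambda_-\to\mathbf 0,
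$$

which is (c). Together, (a) and (c) give (5), with $\mathbf c_--\boldsymbol\mu_-=\mathbf C(\mathbf c_+-\boldsymbol\mu_+)$.

For $i\in\mathcal F_-$ we have $x_i^*+\log\theta=\log\lambda_i-\mu_i\sim-\alpha_i\log_{\ell_i}\theta$. Comparing coefficients with (5) gives (b), with $\mathcal F_-(1)=\{i\in\mathcal F_-:\ell_i=1\}$ and $k_i=\ell_i$.

Part (d) is one more comparison of coefficients, carried out in the appendix. □

**Corollary 3.1.** *Theorem 3.1 holds with $n$ in place of $n+1$ unless, after relabelling the indices,*

$$
\Sigma_{i,j}=s_{\min(i,j)}\qquad\text{for some }0=s_0<s_1<\dots<s_n. \tag{6}
$$

*Under (6), the term $\log_{n+1}\theta$ does occur, since*

$$
x_i^*=-\log\theta+\log_{i+1}\theta-\mu_i-\log(s_i-s_{i-1})+\mathrm o(1),\qquad1\le i\le n.
$$

*Proof.* Under (6), the solution of (3) is $\mathbf p=(1/s_1,0,\dots,0)^\top$ and $\mathbf q=\mathbf 0$. Thus $Z=\{2,\dots,n\}$, and $\Sigma'_{i,j}=s_{\min(i,j)}-s_1$ is again of the form (6). By induction $\lambda_i\sim(\log_i\theta)/(s_i-s_{i-1})$, and (1) gives the expansion.

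If all levels are below $n$, then $k_i\le n$ in (a), and column $n+1$ of $\boldsymbol\beta$ vanishes by (a) and (c). The algorithm then takes $1+\max_i\ell_i\le n$ passes (see the appendix).

It remains to show that an index of level $n$ forces (6). This is trivial for $n=1$. For $n>1$, the system (4) must have an index of level $n-1$, so $|Z|=n-1$ and, by induction, $\boldsymbol\Sigma'$ has the form (6). Label the single index of $P$ as 1. Then $\mathbf R\mathbf 1=\mathbf 1$ says that $\Sigma_{i,1}=\Sigma_{1,1}$ for all $i$. Hence $\Sigma_{i,j}=\Sigma_{1,1}+\Sigma'_{i,j}$ for $i,j\ge2$, which gives (6). □

**Example 3.1.** The second example of [7] has

$$
\mathbf D=\begin{pmatrix}3&-0.9&0.1\\-0.9&2&-1.1\\0.1&-1.1&1\end{pmatrix}.
$$

Here $\mathbf p=\mathbf D\mathbf 1=(2.2,0,0)^\top$ and $\mathbf q=\mathbf 0$, so $Z=\{2,3\}$. For the reduced system we find

$$
\boldsymbol\Sigma'=\mathbf D_{Z,Z}^{-1}=\frac1{0.79}\begin{pmatrix}1&1.1\\1.1&2\end{pmatrix},
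\qquad\mathbf p'=\begin{pmatrix}0.79\\0\end{pmatrix},
\qquad\mathbf q'=\begin{pmatrix}0\\0.1\end{pmatrix}.
$$

Therefore $\lambda_1\sim2.2\log\theta$, $\lambda_2\sim0.79\log_2\theta$ and $\lambda_3\to0$. In agreement with [7], this gives

$$
\begin{aligned}
x_1^*&=-\log\theta+\log_2\theta-\mu_1+\log2.2+\mathrm o(1),\\
x_2^*&=-\log\theta+\log_3\theta-\mu_2+\log0.79+\mathrm o(1),\\
x_3^*&=-0.1\,x_1^*+1.1\,x_2^*+\mathrm o(1).
\end{aligned}
$$

**Remark 3.1.** The vector $\mathbf p/(\mathbf 1^\top\mathbf p)$ is the minimum variance portfolio of [5], and the nondegeneracy assumption made there is that $Z=\emptyset$. When it fails, $\boldsymbol\Sigma'$ is the conditional covariance matrix of $\mathbf X_Z$ given $\mathbf X_P$. Each further logarithm thus comes from the same portfolio problem, posed for the borderline assets conditionally on those already selected. ⋄

## 4. Convergence of the error factor $I(\theta)$

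Let $\mathbf H=\mathbf D+\operatorname{diag}(\boldsymbol\lambda)$ be the Hessian of $h_\theta$ at $\mathbf x^*$. The approximation of [7] and its error factor are

$$
\widetilde{\mathcal L}(\theta)=\frac{\mathrm e^{-h_\theta(\mathbf x^*)}}{\sqrt{\det(\boldsymbol\Sigma\mathbf H)}},
\qquad
I(\theta)=\frac{\mathcal L(\theta)}{\widetilde{\mathcal L}(\theta)}.
$$

For completeness we deduce the application of the theorem given in [7]. The method is dominated convergence, as there, but with an explicit bound.

**Proposition 4.1.** *As $\theta\to\infty$, $I(\theta)\to1$.*

*Proof.* Put $\phi(u)=\mathrm e^u-1-u=u^2\int_0^1(1-v)\mathrm e^{vu}\,\mathrm dv$. Let $\mathbf T$ be diagonal, with entries $\tau_i=\lambda_i^{-1/2}$ on $\mathcal F_+$ and $\tau_i=1$ on $\mathcal F_-$. Substituting $\mathbf x=\mathbf x^*+\mathbf T\mathbf z$ and using (1) gives

$$
I(\theta)=\sqrt{\frac{\det(\mathbf T\mathbf H\mathbf T)}{(2\pi)^n}}\int_{\mathbb R^n}\exp\Big\{-\sum_i\lambda_i\phi(\tau_iz_i)-\frac12\mathbf z^\top\mathbf T\mathbf D\mathbf T\mathbf z\Big\}\,\mathrm d\mathbf z.
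$$

We have $\lambda_i\to\infty$ on $\mathcal F_+$ and $\lambda_i\to0$ on $\mathcal F_-$. Hence $\mathbf T\mathbf H\mathbf T$ tends to the positive definite block matrix $\mathbf M=\operatorname{diag}(\mathbf I,\mathbf D_{-,-})$, and the integrand tends to $\exp\{-\frac12\mathbf z^\top\mathbf M\mathbf z\}$.

For $i\in\mathcal F_+$ and $\tau_i\le1$, the integral formula for $\phi$ gives $\lambda_i\phi(\tau_iz_i)\ge\phi(-|z_i|)\ge|z_i|-1$. Since also $\phi\ge0$, for large $\theta$ the integrand is at most

$$
\exp\Big\{n-\sum_{i\in\mathcal F_+}|z_i|-\frac\varepsilon2\|\mathbf z_-\|^2\Big\},
$$

where $\varepsilon>0$ is the least eigenvalue of $\mathbf D$. This bound is integrable, so $I(\theta)$ tends to the integral of a normal density, which is 1. □

## 5. Closing remarks

The iterated logarithms in $\mathbf x^*$ arise because the identity $\mathbf R\mathbf 1=\mathbf 1$ turns (2) into a smaller copy of itself. The proof also gives a direct way to compute the expansion: solve (3), pass to $\boldsymbol\Sigma'$, repeat until $Z$ is empty, and apply (a) and (c). This recursion is longest for the matrices (6). They are the covariance matrices of a discretely sampled Brownian motion, as used for Asian options.

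## Appendix A. Proof of Theorem 3.1(d)

Let $\boldsymbol\beta$ be the matrix in (5). By (1),

$$
\lambda_i=-\sum_k(\mathbf D\boldsymbol\beta)_{i,k}\log_k\theta+\mathcal O(1).
$$

Compare coefficients with Proposition 2.2. For $i\in\mathcal F_-$, row $i$ of $\mathbf D\boldsymbol\beta$ vanishes. For $i\in\mathcal F_+$, its first nonzero entry is $-\alpha_i=-\mathrm e^{c_i}$, in position $\ell_i$.

For $k\ge0$, define four sets by the first two columns of the table below. For $1\le k\le n+1$, the third column restates (a) and (b), and the fourth restates what we have just found.

| Set | Members | $\beta_{i,k}$ | $(\mathbf D\boldsymbol\beta)_{i,k}$ |
|---|---|---|---|
| $\mathcal F_+(k)$ | $i\in\mathcal F_+$ with $\ell_i<k$ | $1$ if $\ell_i=k-1$, otherwise $0$ | not needed |
| $\mathcal F_*(k)$ | $i\in\mathcal F_+$ with $\ell_i=k$ | $-\delta_k$ | $<0$ |
| $\mathcal F_0(k)$ | all $i$ with $\ell_i>k$ | $-\delta_k$ | $0$ |
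| $\mathcal F_-(k)$ | $i\in\mathcal F_-$ with $\ell_i\le k$ | $<-\delta_k$ if $\ell_i=k$ | $0$ |

At $k=0$ these are the starting sets of the algorithm. The table shows that they obey the updates of Step 2, and that the $k$th column $\mathbf b$ of $\boldsymbol\beta$ satisfies the constraints of Step 1.

Let $\mathbf w$ be any vector satisfying those constraints. Then $w_i=b_i$ on $\mathcal F_+(k)$ and $w_i\le b_i$ on $\mathcal F_*(k)$. By the last column of the table, $(\mathbf w-\mathbf b)^\top\mathbf D\mathbf b\ge0$. Hence

$$
\mathbf w^\top\mathbf D\mathbf w\ge\mathbf b^\top\mathbf D\mathbf b+(\mathbf w-\mathbf b)^\top\mathbf D(\mathbf w-\mathbf b),
$$

so $\mathbf b$ is the unique minimiser. By induction on $k$, the algorithm produces exactly these columns and sets.

It stops at $k=1+\max_i\ell_i\le n+1$, where $\mathcal F_\pm(k)=\mathcal F_\pm$. Any later columns of $\boldsymbol\beta$ vanish by (a) and (c). Finally, Step 3 returns $c_i=\log\alpha_i$ on $\mathcal F_+$, and the vector $\mathbf c_-$ found in the proof of (5). □

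## References

[1] Asmussen, S., Jensen, J. L. and Rojas-Nandayapa, L. (2016). On the Laplace transform of the lognormal distribution. *Methodol. Comput. Appl. Probab.* **18**, 441–458.

[2] Cominetti, R. and San Martín, J. (1994). Asymptotic analysis of the exponential penalty trajectory in linear programming. *Math. Program.* **67**, 169–187.

[3] Cottle, R. W., Pang, J.-S. and Stone, R. E. (1992). *The Linear Complementarity Problem*. Academic Press, Boston.

[4] Gao, X., Xu, H. and Ye, D. (2009). Asymptotic behavior of tail density for sum of correlated lognormal variables. *Int. J. Math. Math. Sci.* **2009**, Article ID 630857.

[5] Gulisashvili, A. and Tankov, P. (2016). Tail behavior of sums and differences of log-normal random variables. *Bernoulli* **22**, 444–493.

[6] Hashorva, E. and Hüsler, J. (2003). On multivariate Gaussian tails. *Ann. Inst. Statist. Math.* **55**, 507–522.

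[7] Laub, P. J., Asmussen, S., Jensen, J. L. and Rojas-Nandayapa, L. (2016). Approximating the Laplace transform of the sum of dependent lognormals. *Adv. Appl. Probab.* **48A**, 203–215. References are to arXiv:1507.03750.
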